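\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\sN}{\mathsf N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

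\title[Irrational exceptions for higher rank actions]{On the dimension of the totally irrational exceptions to the inhomogeneous Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the counterexamples to the inhomogeneous Littlewood conjecture form a set of Hausdorff dimension strictly between $0$ and $1$. These are the pairs $(\xi_1,\xi_2)$, with $1,\xi_1,\xi_2$ linearly independent over $\bQ$, such that
$$\liminf_{q\to\infty}q\|q\xi_1-\theta_1\|\,\|q\xi_2-\theta_2\|>0$$
for some $\theta_1,\theta_2$. Thus the theorem of Einsiedler, Katok and Lindenstrauss has no inhomogeneous analogue, and Kim's upper bound $1$ is attained only because of the rational lines.

The same holds for the totally irrational pairs whose trajectory under the rank two diagonal action is divergent on average, and for those whose orbit is not dense. For $n$ numbers in place of two, we obtain a set of counterexamples of dimension at least $1-O(\log n/n)$.
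\end{abstract}

\maketitle

\section{Introduction}

For the full diagonal group acting on the space of lattices, positive entropy forces an ergodic measure to be homogeneous. Einsiedler, Katok and Lindenstrauss \cite{EKL06} proved this and deduced that the exceptions to Littlewood's conjecture have Hausdorff dimension zero. That deduction concerns bounded trajectories. Inhomogeneous problems lead to trajectories which may spend almost all their time near the cusp, where invariant measures do not see them.

Some of these trajectories escape for a rational reason. In this paper we ask how large the exceptional sets are once the rational examples have been discarded. For three-dimensional lattices we find that their dimension is positive, but smaller than that of a line.

\subsection{One-dimensional diagonal flows}
Let $d\ge3$, $G=\SL_d(\bR)$, $\Gamma=\SL_d(\bZ)$ and $X=G/\Gamma$, with Haar probability measure $m_X$. For $\bxi\in\bR^{d-1}$ put
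$$u(\bxi)=\begin{pmatrix}\operatorname{Id}_{d-1}&\bxi\\0&1\end{pmatrix}.$$
We write $\cI_d$ for the set of \emph{totally irrational} $\bxi$, those for which $1,\xi_1,\dots,\xi_{d-1}$ are linearly independent over $\bQ$.

By Dani's correspondence \cite{Dan85}, $\bxi$ is singular exactly when $u(\bxi)\Gamma$ diverges under the flow $\diag(e^t,\dots,e^t,e^{-(d-1)t})$. For $d=3$, Cheung \cite{Che11} showed that such pairs have Hausdorff dimension $4/3$, and Einsiedler and Kadyrov \cite{EK12} obtained the same value for divergence on average. See \cite{CC16,KKLM17} for higher dimensions. So in rank one the rational lines, which consist of singular pairs, are a negligible part of the exceptional set.

\subsection{Higher rank diagonal actions}
Let $A$ be the group of matrices $a_{\btau}=\diag(e^{\tau_1},\dots,e^{\tau_{d-1}},e^{-\sum\tau_i})$, and let $A^+$ be the semigroup on which all $\tau_i>0$.

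\begin{defi}
For $x\in X$ let $\nu_{x,T}=T^{-(d-1)}\int_{[0,T]^{d-1}}\delta_{a_{\btau}x}\,d\btau$.
\begin{enumerate}
\item The point $x$ is \emph{$A^+$-divergent on average} if $\nu_{x,T}(K)\to0$ as $T\to\infty$, for every compact $K\subset X$.
\item The point $x$ is \emph{Haar-free} if no weak-$*$ limit point of $\nu_{x,T}$, as $T\to\infty$, dominates a positive multiple of $m_X$.
\end{enumerate}
\end{defi}

Both are Borel conditions. A point is Haar-free if it is $A^+$-divergent on average, and also if its $A^+$-orbit is not dense.

For $d=3$, Kim \cite{Kim24} found that the pairs $\bxi$ with $u(\bxi)\Gamma$ divergent on average have dimension $1$.\footnote{We compare with \cite{Kim24} only for $d=3$, and our proofs use none of its results. The bound $\frac{d-1}2$ stated there for divergence on average needs modification when $d\geq4$: every $\bxi$ on a rational hyperplane is divergent on average, since the rational relation is a dual vector contracted by $A^+$.} His lower bound comes from the rational lines, so it says nothing about their complement. Our first theorem shows that the complement is strictly smaller.

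\begin{thm}\label{thm:upper}
Let $d=3$. There is an absolute constant $c>0$ such that
$$\dim_H\{\bxi\in\cI_3: u(\bxi)\Gamma\text{ is Haar-free}\}\le 1-c.$$
\end{thm}

The second shows that it is nevertheless large. We write $\|\cdot\|$ for the distance to $\bZ$, and set
$$\delta_d=\max_{\rho>1}\frac{1-\rho^{-1}-\rho^{-(d-1)}}{\rho-1}.$$
The choice $\rho=5/2$ gives $\delta_3\ge 22/75>0.29$, and $\rho=1+3\ln d/d$ gives $\delta_d\geq1-O(\ln d/d)$.

\begin{thm}\label{thm:lower}
Let $d\ge3$ and $\sN\ge2$. There is a set $\cE\subset\cI_d$ with $\dim_H\cE\ge\delta_d$ such that for every $\bxi\in\cE$:
\begin{enumerate}
\item $u(\bxi)\Gamma$ is $A^+$-divergent on average;
\item $\inf\big\{q\prod_{i=1}^{d-1}\|q\xi_i\|:\ q\in\bN,\ \sN\nmid q\big\}>0$.
\end{enumerate}
\end{thm}

Hence for $d=3$ the totally irrational pairs that are divergent on average have dimension in $[22/75,1-c]$. Part (2) says that Littlewood's conjecture fails on a set of positive dimension as soon as the multiples of one integer are forbidden as denominators.

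\subsection{The inhomogeneous Littlewood conjecture}
Let $\Xi_d$ be the set of $\bxi\in\bR^{d-1}$ such that
$$\liminf_{q\to\infty}\ q\prod_{i=1}^{d-1}\|q\xi_i-\theta_i\|>0\quad\text{for some }\theta_1,\dots,\theta_{d-1}\in\bR .$$
Shapira \cite{Sha11} solved a problem of Cassels by showing that almost no pair lies in $\Xi_3$, and he noted that $\Xi_3$ contains the rational lines. Bugeaud \cite[Problem 24]{Bug14} asked whether $\Xi_3\cap\cI_3$ is empty; Chow and Jones \cite{CJ26} call this assertion the inhomogeneous Littlewood conjecture. Kim \cite{Kim24} obtained $\dim_H\Xi_3=1$. Very recently Moshchevitin \cite{Mos26} disproved the conjecture with explicit pairs of Liouville numbers.

After these results the dimension of the set of counterexamples could have been anything in $[0,1]$. The value $0$ would have been the analogue of \cite{EKL06}. We exclude both endpoints.

\begin{thm}\label{thm:main}
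With $c$ as in Theorem \ref{thm:upper},
$$\frac{22}{75}\le\dim_H(\Xi_3\cap\cI_3)\le1-c.$$
Moreover $\dim_H(\Xi_d\cap\cI_d)\ge\delta_d$ for every $d\ge3$.
\end{thm}

The proof gives the same two bounds for the set of $\bxi\in\cI_3$ whose $A^+$-orbit is not dense. The constant $c$ is computable but very small, and we do not determine the exact dimension.

\subsection{Discussion of the proofs}
To bound the dimension from above we count the binary digits of $\xi_1$ and $\xi_2$ that can be chosen freely. We parametrize $A$ by pairs $(s_1,s_2)$, so that the lattice at time $(s_1,s_2)$ sees the first $s_i$ digits of $\xi_i$. A digit is predictable in two situations. If the trajectory is in a compact set, it is predictable by measure rigidity. If the trajectory is moving up into the cusp, it is predictable from a short vector.

A height function of Benoist and Quint \cite{BQ12}, used as in \cite{KKLM17}, then shows that at most half of the digits of each coordinate are free. This step follows the plan of \cite{Kim24} and leads to the bound $\frac12+\frac12=1$.

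The main new point is that the two halves cannot be attained together. If the trajectory reaches a depth proportional to the time, then a long block of digits is predictable, and the total drops below $1$ at the end of that block. Otherwise we look at a large square of times. Whether a digit of $\xi_i$ is free depends on $s_i$ alone. So if proportions $a_1$ and $a_2$ of the digits are free, the times at which neither digit is free form a product set of density $(1-a_1)(1-a_2)$. We prove a pointwise inequality for the gradients of two depth functions. Averaging it, in the manner of compensated compactness \cite{Tar79}, gives
$$(1-a_1)(1-a_2)\ge\tfrac13 .$$
The values $a_1=a_2=\frac12$ would give only $\frac14$.

The lower bound builds on Moshchevitin's series \cite{Mos26}, and Lemma \ref{lem:fold} is a variant of his inductive inequality. We let the denominators of the series vary, and distribute the terms cyclically among any number of coordinates. Dynamically, each new term reflects the $A$-orbit in a wall, much as the folding lemma \cite{MF73} reflects a continued fraction.

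\subsection{Structure of the paper}
Section~2 turns measure rigidity into a prediction of digits. Section~3 gives the bound $\frac12$ for one coordinate, and Section~4 proves the inequality linking the two coordinates. Section~5 contains the proofs of Theorem \ref{thm:upper} and Theorem \ref{thm:lower}(1). Section~6 treats the Diophantine statements.

\section{Measure rigidity and prediction of digits}

\subsection{Notations}
Until the end of \S\ref{sec:upper} we take $d=3$ and $\bxi\in[0,1)^2$. Logarithms are to base $2$, and $|\cdot|$ is the supremum norm. Implied constants are absolute unless stated otherwise. The successive minima of a lattice are $\lambda_1\le\lambda_2\le\dots$. For $\bs\in\bR^2$ put
$$g_{\bs}=2^{-(s_1+s_2)/3}\diag(2^{s_1},2^{s_2},1),\qquad x_{\bs}(\bxi)=g_{\bs}u(\bxi)\bZ^3 .$$
The closure of $A^+$ corresponds to the cone $s_1\le2s_2$, $s_2\le2s_1$. Let $\cC_S$ be the part of this cone where $|\bs|\le S$. We have
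\begin{equation}\label{eq:perturb}
x_{\bs}(\bxi')=u\big(2^{s_1}(\xi_1'-\xi_1),\,2^{s_2}(\xi_2'-\xi_2)\big)\,x_{\bs}(\bxi).
\end{equation}
The vectors of $x_{\bs}(\bxi)$ and of its dual lattice, called \emph{primal} and \emph{dual} vectors, are respectively
\begin{equation}\label{eq:vectors}
\begin{gathered}
2^{-(s_1+s_2)/3}\big(2^{s_1}(p_1+q\xi_1),\ 2^{s_2}(p_2+q\xi_2),\ q\big),\\
2^{(s_1+s_2)/3}\big(2^{-s_1}m_1,\ 2^{-s_2}m_2,\ m_0-m_1\xi_1-m_2\xi_2\big),
\end{gathered}
\end{equation}
with integer triples $(p_1,p_2,q)$ and $(m_1,m_2,m_0)$. Exchanging the indices $1$ and $2$ is a symmetry of the whole setting, and we use it freely.

For $\bt\in\bZ_{\ge0}^2$, a \emph{rectangle of level} $\bt$ is a half-open dyadic rectangle in $[0,1)^2$ with sides $2^{-t_1}$ and $2^{-t_2}$. The one containing $\bxi$ is $Q_{\bt}(\bxi)$.

\subsection{Weights}
Fix a Borel probability measure $\mu$ on $[0,1)^2$ and write
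$$h(\bt)=h_{\bxi}(\bt)=-\log\mu(Q_{\bt}(\bxi)).$$
This is nondecreasing in each $t_i$. Let $\bt\le\bt'$ coordinatewise. A \emph{weight from $\bt$ to $\bt'$} is a function $P\ge0$ on the rectangles of level $\bt'$ whose sum inside each rectangle of level $\bt$ is at most $1$. For example, if at most $n$ subrectangles are listed in each rectangle of level $\bt$, we may give each of them weight $1/n$. The next lemma is standard in information theory; see \cite{Shi96}.

\begin{lem}\label{lem:kraft}
Let $\sigma>0$, and suppose that for each large $S\in\bN$ we are given a family of at most $2^{\sigma S}$ weights. For $\mu$-almost every $\bxi$ and all large $S$, every weight $P$ in the $S$-th family, from $\bt$ to $\bt'$ say, satisfies
$$h(\bt')-h(\bt)\le-\log P(Q_{\bt'}(\bxi))+2\sigma S .$$
\end{lem}

\begin{proof}
For a given $P$, the inequality fails exactly on the rectangles $Q'\subset Q$, of levels $\bt'$ and $\bt$, with $\mu(Q')<2^{-2\sigma S}P(Q')\mu(Q)$. Their total measure is at most $2^{-2\sigma S}$. Apply the Borel--Cantelli lemma.
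\end{proof}

\subsection{Forecasts}
We use measure rigidity in the following form.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{EKL06}}]\label{thm:EKL}
An $A$-invariant ergodic probability measure on $\SL_3(\bR)/\SL_3(\bZ)$ that has positive entropy for some element of $A$ is the Haar measure.
\end{thm}

Fix $W\in\bN$ and a compact set $K\subset X$. A \emph{row} of step $\bw\in\{0,\dots,W\}^2$ and length $N$ is a sequence $\bs_k=\bs_0+k\bw\in\bZ^2_{\ge0}$, $0\le k<N$. A \emph{forecast} along the row assigns a point $\pi_k(Q)\in\bR^2$ to each $k$ and each rectangle $Q$ of level $\bs_k$. It is \emph{correct} for $\bxi$ if
$$\big|\xi_i-\pi_k(Q_{\bs_k}(\bxi))_i\big|\le2^{-s_{k,i}-W}\quad(i=1,2)\qquad\text{whenever }x_{\bs_k}(\bxi)\in K.$$
In other words, it predicts the next $W$ digits at every visit to $K$.

\begin{prop}\label{prop:forecast}
Fix also $0<\eta<1$ and linearly independent $\bw,\bc\in\{0,\dots,W\}^2$. To each row of step $\bw$ and large length $N$ one can attach a family of at most $2^{\eta N}$ forecasts, with the following property.

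Let $u(\bxi)\Gamma$ be Haar-free, let $\eps>0$, and let $S$ be large in terms of $\bxi$, $\eps$ and the fixed data. Suppose that $N,R\ge\eps S$, and that the rows of length $N$ starting at $\bs_0+r\bc$, $0\le r<R$, lie in $\cC_S$. Then for all but at most $\eta R$ of these rows, the attached family contains a forecast that is correct for $\bxi$.
\end{prop}

\begin{proof}
Put $b=g_{\bw}$ and fix a metric $\mathbf d$ on $X$. Choose a power of two $\iota\le1$ such that $\zeta\mapsto u(\zeta)x$ is injective on $|\zeta|\le\iota$ for all $x\in K$. Let $T$ be large in terms of $\iota$ and $\eta$, and put $K'=\bigcup_{k=0}^Tb^{-k}K$. Choose $\iota'\le\iota$ with the same property for $K'$. By compactness there is $\omega>0$ such that, if $x\in K$ and $|\zeta|\le\iota$, or if $x\in K'$ and $|\zeta|\le\iota'$, then
\begin{equation}\label{eq:pin}
\mathbf d(x,u(\zeta)x)<2\omega\quad\Longrightarrow\quad|\zeta|\le2^{-W}\iota'.
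\end{equation}
Let $\cA$ be a finite set such that the open $\omega$-balls about its points cover $K'$. A point $y$ of the one-point compactification $\overline X$ \emph{follows} a word $(z_0,\dots,z_{n-1})\in\cA^n$ if for each $k<n$ either $b^ky\notin K'$ or $\mathbf d(b^ky,z_k)<\omega$. This is an open condition on $y$.

\emph{Step 1: a small set of words.} Let $\sigma>0$ be small. A \emph{dictionary} is a set of at most $2^{\sigma n}$ words of a common length $n$. Let $\cF_N$ consist of the words of length $N$ in which all but at most $2\sigma N$ letters are covered by disjoint blocks from a single dictionary with $n\le\log\log N$. There are $2^{o(N)}$ such dictionaries. A word is determined by its dictionary, its uncovered positions, the letters in those positions, and its blocks. Hence $\#\cF_N\le2^{\eta N/2}$ if $\sigma$ is small and $N$ is large.

We claim that for large $S$ all but $\eta R$ of the points $x_{\bs_0+r\bc}(\bxi)$ follow a word of $\cF_N$. Suppose this fails along a sequence $S\to\infty$. Passing to a subsequence, the uniform measures on the points $x_{\bs_0+k\bw+r\bc}(\bxi)$ converge to a probability measure $\nu$ on $\overline X$, which is invariant under $g_{\bw}$ and $g_{\bc}$.

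The average $\bar\nu$ of the translates of $\nu$ over the compact group $A/\langle g_{\bw},g_{\bc}\rangle$ is $A$-invariant. It is a limit of averages over parallelograms that fill a proportion $\gg\eps^2$ of $\cC_S$. On $X$ it is therefore dominated by a multiple of a limit point of the measures $\nu_{u(\bxi)\Gamma,S}$. Since $u(\bxi)\Gamma$ is Haar-free, almost no ergodic component of $\bar\nu$ is $m_X$. By Theorem \ref{thm:EKL}, $b$ has zero entropy for $\bar\nu$, and hence for $\nu$.

Partition $\overline X$ into $\overline X\setminus K'$ and finitely many sets, each inside an $\omega$-ball about a point of $\cA$. In the $n$-th refinement of this partition under $b$, the atoms of measure at least $2^{-\sigma n}$ have total measure tending to $1$. So there is a dictionary such that the open set $O$ of points following one of its words has $\nu(O)>1-\sigma\eta$.

Far along the sequence, all but $\eta R$ of the rows then have at most $\sigma N$ points outside $O$. For such a row, choose a residue class modulo $n$ containing at most $\sigma N/n$ of the corresponding indices, and cut the row into blocks of length $n$ starting in that class. All but $\sigma N+2n$ letters are then covered by blocks from the dictionary. So the initial point follows a word of $\cF_N$, which is a contradiction.

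\emph{Step 2: from words to forecasts.} Consider a row $(\bs_k)$ and a point $\bxi$. An \emph{entry time} is the first $k$ with $x_{\bs_k}(\bxi)\in K$ within a maximal run of times spent in $K'$. Entry times are more than $T$ apart. The \emph{record} of $\bxi$ consists of its entry times and, for each entry time $k$, the index of the cell containing $\bxi$ when $Q_{\bs_k}(\bxi)$ is divided into an $\iota^{-1}\times\iota^{-1}$ grid. For $T$ and $N$ large there are at most $2^{\eta N/2}$ records.

Given a word of $\cF_N$ and a record, let $\pi_k(Q)$ be any $\bxi'\in Q$ with this record such that $x_{\bs_0}(\bxi')$ follows the word and $x_{\bs_k}(\bxi')\in K$. If there is none, choose $\pi_k(Q)$ arbitrarily. This defines at most $2^{\eta N}$ forecasts.

Suppose that $\bxi$ and $\bxi'$ both satisfy these conditions, and write $x_{\bs_j}(\bxi')=u(\zeta_j)x_{\bs_j}(\bxi)$ as in \eqref{eq:perturb}. Let $k_0\le k$ be their last entry time up to $k$. Both trajectories stay in $K'$ from $k_0$ to $k$, so they are within $2\omega$ of each other at these times. The record gives $|\zeta_{k_0}|\le\iota$, and so $|\zeta_{k_0}|\le2^{-W}\iota'$ by \eqref{eq:pin}. Since $|\zeta_{j+1}|\le2^W|\zeta_j|$, induction with \eqref{eq:pin} gives $|\zeta_k|\le2^{-W}\iota'$. Thus the forecast is correct for $\bxi$.
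\end{proof}

\section{Height functions for a one-parameter subgroup}

From now on $\eta>0$ is small with $\eta^{-1}\in\bN$, and $W$ is an even integer that is large in terms of $\eta$. The scale $S$ tends to infinity through the multiples of $\eta^{-1}$. In this section $R=\eta S$.

\subsection{Non-resonant scales}
We say that $S$ is \emph{non-resonant} for $\bxi$ if
$$\|m_1\xi_1+m_2\xi_2\|\ge2^{-16R}\qquad\text{whenever }0<|(m_1,m_2)|\le2^{2R}.$$
The following classical argument is the only place in the upper bound where total irrationality is used.

\begin{lem}\label{lem:nonres}
Outside a set of Hausdorff dimension at most $3/4$, every $\bxi\in\cI_3$ has infinitely many non-resonant scales.
\end{lem}

\begin{proof}
Suppose that for every large $R$ there is an integer triple with $0<|(m_1,m_2)|\le2^{2R}$ and $|m_0-m_1\xi_1-m_2\xi_2|<2^{-16R}$. Since $\bxi\in\cI_3$, the triples $m$ and $m'$ for $R$ and $R+1$ are not proportional for infinitely many $R$. Their cross product has the form $(p_1,p_2,q)$, up to signs, with
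$$|q|\le2^{4R+3},\qquad|p_i+q\xi_i|\le2^{3-14R}.$$
In particular $q\ne0$. Hence $\max_i\|q\xi_i\|\le q^{-3}$ for infinitely many $q\in\bN$. The set of such $\bxi$ has dimension at most $3/4$, because $\sum q^2q^{-4\delta}$ converges for $\delta>3/4$.
\end{proof}

\subsection{The height of a square}
Fix an integer $0\le r<R$ and put $\bs_n=(nW,nW/2+r)$. One step along this row applies $\diag(2^{W/2},1,2^{-W/2})$. For a nonzero primal or dual integer triple $w$, let $w(n,\bxi)=(w_1,w_2,w_3)$ be the vector \eqref{eq:vectors} at $\bs=\bs_n$. Its second coordinate does not depend on $n$. Put
$$|w|'=\max(|w_1|,|w_3|),\qquad D=2^W,\qquad\kappa=\frac1{13D},$$
and for $B\subset[0,1)^2$ define
$$\alpha_n(B)=\max\Big(1,\ \sup\big\{1/|w(n,\bxi)|':\ \bxi\in B,\ w\text{ primal or dual},\ |w_2|\le\kappa\big\}\Big).$$
This is a version of the height function of \cite{BQ12}.

An \emph{$n$-square} is a rectangle $Q$ of level $(nW,nW)$. Its \emph{strips} are the $D$ subrectangles of level $((n+1)W,nW)$. Every strip $B$ satisfies
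\begin{equation}\label{eq:lip}
\alpha_{n+1}(B)\le2^{W/2}\alpha_n(Q).
\end{equation}
We call $Q$ \emph{regular} if $nW\ge40R$ and $\|m_1\xi_1+m_2\xi_2\|\ge2^{-17R}$ for all $\bxi\in Q$ and $0<|(m_1,m_2)|\le2^{2R}$. If $S$ is non-resonant for $\bxi$, then every $n$-square containing $\bxi$ with $nW\ge40R$ is regular.

Let $Q$ be regular. A dual triple with $|w_2|\le\kappa$ and $|m_1|<D|m_2|$ has $0<|(m_1,m_2)|\le2^{2R}$, so $|w_3|\ge1$ on $Q$ at the times $n$ and $n+1$. Such triples do not affect the heights, and we consider only dual triples with $|m_1|\ge D|m_2|$. By \eqref{eq:vectors}, a primal triple with $q\ne0$ or a dual triple with $m_1\ne0$ has $|w|'\ge2^{-nW/2-R}$. The remaining triples with $|w_2|\le\kappa$ have $|w|'\ge1$. Thus
\begin{equation}\label{eq:initial}
\alpha_n(Q)\le2^{nW}.
\end{equation}

\begin{lem}[Contraction]\label{lem:contraction}
There is an absolute constant $C_1\ge3$ such that every regular $n$-square $Q$ with $\alpha_n(Q)\ge39D^2$ satisfies
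$$\sum_{B\text{ a strip of }Q}\alpha_{n+1}(B)\le C_1W2^{W/2}\alpha_n(Q).$$
\end{lem}

\begin{proof}
Write $\alpha=\alpha_n(Q)$, and let $\bxi^0$ be the lower left corner of $Q$. Put $(y,z)=(w_1,w_3)$ for a primal triple and $(y,z)=(w_3,w_1)$ for a dual one. By \eqref{eq:vectors}, $z$ is constant on $Q$ and
\begin{equation}\label{eq:yz}
\big|y-y_0\mp2^{nW}(\xi_1-\xi_1^0)z\big|\le|z|/D,
\end{equation}
where $y_0$ is the value of $y$ at $\bxi^0$. So $|w|'$ varies by a factor of at most $3$ on $Q$. Passing from $n$ to $n+1$ multiplies $y$ by $2^{W/2}$ and $z$ by $2^{-W/2}$.

Call $w$ \emph{active} if $|w_2|\le\kappa$ somewhere on $Q$ and $|w(n,\cdot)|'\le D/\alpha$ somewhere on $Q$. The inactive triples and the constant $1$ contribute at most $2^{-W/2}\alpha$ to each $\alpha_{n+1}(B)$, and so at most $2^{W/2}\alpha$ to the sum.

An active triple satisfies $|w|'\le3D/\alpha\le\kappa$ on all of $Q$. It also satisfies $|w_2|\le2\kappa$ on $Q$, since $w_2$ is constant for a dual triple and varies by at most $|w_3|$ for a primal one. Suppose that two active triples of the same kind were not proportional. At any point of $Q$ their cross product would be a nonzero vector $v$ of the other kind with
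$$|v_2|\le2\kappa^2\le\kappa,\qquad|v|'\le12\kappa D/\alpha<1/\alpha,$$
contrary to the definition of $\alpha$. So the active triples are multiples of at most one primitive primal triple and one primitive dual triple, and it suffices to bound the contribution of each of these.

For such a triple, $\lambda=\max(|y_0|,|z|)\ge1/(3\alpha)$. If $|y_0|\ge4|z|$, then $|w(n+1,\cdot)|'\ge2^{W/2}\lambda/2$ on $Q$, and the contribution is $O(2^{W/2}\alpha)$. Otherwise $|z|\ge\lambda/4$. Then by \eqref{eq:yz} there is a real $j_0$ such that on the $j$-th strip
$$|w(n+1,\cdot)|'\gg2^{-W/2}\lambda\,(1+|j-j_0|).$$
Summing the reciprocals over the $2^W$ strips gives $O(W2^{W/2}\alpha)$.
\end{proof}

\subsection{At most half of the digits are free}
A \emph{rule for $\xi_1$} assigns a number $P(B)\ge0$ to each strip $B$ of each $n$-square, $n<S/W$, with sum at most $1$ in each square. Let $B_n(\bxi)$ be the strip of an $n$-square that contains $\bxi$. Rules for $\xi_2$ are defined in the same way with horizontal strips.

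\begin{prop}\label{prop:half}
For each large $S$ there is a family of at most $2^{\eta S}$ rules for $\xi_1$ with the following property. If $u(\bxi)\Gamma$ is Haar-free, and $S$ is large in terms of $\bxi$ and non-resonant for $\bxi$, then some rule in the family satisfies
$$-\log\prod_{n<N}P(B_n(\bxi))\le\frac{NW}2+83\eta S\qquad\text{for all }N\le S/W .$$
\end{prop}

\begin{proof}
Let $n_0=\lceil40R/W\rceil$ and $K=\{x:\lambda_1(x)\ge1/(39D^2)\}$. If $\alpha_n(Q)<39D^2$, then $x_{\bs_n}(\bxi)\in K$ for all $\bxi\in Q$. Apply Proposition \ref{prop:forecast} with $\bw=(W,W/2)$ and $\bc=(0,1)$ to the rows $(\bs_n)_{n_0\le n<S/W}$, $0\le r<R$, which lie in $\cC_S$.

We define one rule for each $r$ and each forecast attached to the $r$-th row; this gives at most $R2^{\eta S/W}\le2^{\eta S}$ rules. On an irregular $n$-square put $P=1/D$. On a regular $n$-square $Q$ with $\alpha_n(Q)\ge39D^2$ put
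\begin{equation}\label{eq:rule}
P(B)=\frac{\alpha_{n+1}(B)}{C_1W2^{W/2}\alpha_n(Q)}.
\end{equation}
Any other $n$-square $Q$ is regular and lies in a single rectangle of level $\bs_n$, so the forecast singles out at most three strips of $Q$. Use \eqref{eq:rule} for these strips and put $P=0$ on the rest. The sums are at most $1$ by Lemma \ref{lem:contraction} and \eqref{eq:lip}.

For $\bxi$ as in the statement, some row has a correct forecast. For the corresponding rule, \eqref{eq:rule} holds at $B=B_n(\bxi)$ for all $n\ge n_0$. The strip $B_n(\bxi)$ contains the $(n+1)$-square of $\bxi$, so the heights telescope. By \eqref{eq:initial},
$$\prod_{n<N}P(B_n(\bxi))\ge2^{-2n_0W}\big(C_1W2^{W/2}\big)^{-N}.$$
Finally $n_0W\le41\eta S$ and $\log(C_1W)\le\eta W$.
\end{proof}

\section{Depth functions for the rank two action}

\subsection{Ascending points}
Fix $\bxi$. Let $f(\bs)=-\log\lambda_1(x_{\bs}(\bxi))$, and let $f^*(\bs)$ be the same quantity for the dual lattice. Both functions vanish at $0$ and are $1$-Lipschitz. By Minkowski's second theorem and Mahler's transference inequality, $\log(\lambda_2/\lambda_1)$ equals $2f-f^*+O(1)$ for $x_{\bs}(\bxi)$ and $2f^*-f+O(1)$ for its dual.

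\begin{defi}
Let $M>0$ be a threshold. A point $\bs$ is
\begin{itemize}
\item \emph{primal} if $f>M$ and $2f-f^*>M$;
\item \emph{dual} if $f^*>M$ and $2f^*-f>M$;
\item \emph{bounded} if it is neither primal nor dual.
\end{itemize}
For $i=1,2$, it is \emph{$i$-ascending} if it is primal and a shortest primal vector attains its norm in the third coordinate, or if it is dual and a shortest dual vector attains its norm in the $i$-th coordinate. It is \emph{$i$-blocked} if it is $i$-ascending or bounded.
\end{defi}

A point may be both primal and dual. At a bounded point $f,f^*\le M$: if $\max(f,f^*)>M$, the larger of the two functions satisfies its pair of inequalities.

\begin{lem}\label{lem:line}
There is an absolute constant $C_2\ge2$ with the following property. Let $\Delta\ge1$ and $M\ge C_2\Delta$. To each rectangle $Q$ of level $\bt$ one can attach two affine functions $\bR\to\bR$ such that, if $\bxi\in Q$ has a $1$-ascending point $\bs$ with $|\bs-\bt|\le\Delta$, then one of the two satisfies
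$$|\xi_1-\phi(\xi_2)|\le2^{-s_1},\qquad|\phi'|\le2^{s_2-s_1}.$$
\end{lem}

\begin{proof}
Let $\bxi^0$ be the lower left corner of $Q$. Let $(p_1,p_2,q)$ and $(m_1,m_2,m_0)$ give shortest primal and dual vectors of $x_{\bt}(\bxi^0)$. We take the functions $-p_1/q$ and $(m_0-m_2\xi_2)/m_1$, replacing either by $0$ if its denominator vanishes.

We have $x_{\bs}(\bxi)=g_{\bs-\bt}u(\zeta)x_{\bt}(\bxi^0)$ with $|\zeta|\le1$. This changes the lengths of primal and dual vectors by factors of at most $3\cdot2^\Delta$. If $\bs$ is primal, then $\lambda_2/\lambda_1\gg2^M$ at $\bs$, which exceeds $9\cdot4^\Delta$ when $C_2$ is large. So the shortest vectors of $x_{\bs}(\bxi)$ come from $\pm(p_1,p_2,q)$. The same holds for the dual triple if $\bs$ is dual.

By \eqref{eq:vectors}, being $1$-ascending now gives either $2^{s_1}|p_1+q\xi_1|\le|q|$, or else
$$\max\big(|m_0-m_1\xi_1-m_2\xi_2|,\ 2^{-s_2}|m_2|\big)\le2^{-s_1}|m_1|.$$
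In both cases the assertion follows.
\end{proof}

\subsection{Gradients}
Define the \emph{depth functions}
$$\varphi=\max\Big(f,\frac{f^*+M}2,M\Big),\qquad\varphi^*=\max\Big(f^*,\frac{f+M}2,M\Big).$$
We attach probability vectors $F,F^*\in\bR^3$ to each point $\bs$. At a primal point, $F$ is the $k$-th standard basis vector, where $k$ is the first coordinate in which some shortest primal vector attains its norm. At a dual point, $F^*$ is defined in the same way from the shortest dual vectors. The remaining values are given by the following table, which also records $\varphi$ and $\varphi^*$.
$$\begin{array}{l|l|c|c}
\text{type of point}&&\varphi&\varphi^*\\\hline
\text{primal and dual}&&f&f^*\\
\text{primal only}&F_j^*=(1-F_j)/2&f&(f+M)/2\\
\text{dual only}&F_j=(1-F_j^*)/2&(f^*+M)/2&f^*\\
\text{bounded}&F_j=F^*_j=1/3&M&M
\end{array}$$
By \eqref{eq:vectors} and the table, almost everywhere
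\begin{equation}\label{eq:grad}
\partial_i\varphi=\tfrac13-F_i,\qquad\partial_i\varphi^*=F_i^*-\tfrac13\qquad(i=1,2).
\end{equation}
Indeed, at every point each depth function agrees with one of countably many affine functions having the stated gradient, and two Lipschitz functions have the same derivative almost everywhere on the set where they agree. For the same reason, \eqref{eq:grad} computes the derivative along any line, almost everywhere on that line.

The definitions give the following two facts.
\begin{itemize}
\item[(a)] At a point that is not $1$-blocked, either the point is primal and $F_3=0$, or it is dual only and $F_1=\frac12$. If such a point is dual, then $F_1^*=0$.
\item[(b)] At a point that is neither $1$-blocked nor $2$-blocked, $F_1+F_2=1$.
\end{itemize}

\begin{lem}\label{lem:ascend}
If $\max(f,f^*)>M$ somewhere in $\cC_S$, then for some $i$ there is an $i$-ascending point $\bs\in\cC_S$ with $s_i=|\bs|>M$.
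\end{lem}

\begin{proof}
We have $\varphi(0)=M$ and $\varphi(\bs')>M$ for some $\bs'\in\cC_S$, say with $s_1'\ge s_2'$. Join $0$ to $\bs'$ inside $\cC_S$ by moving first in the direction $(1,1)$ and then in the direction $(1,\frac12)$. By \eqref{eq:grad}, the derivative of $\varphi$ is $\frac23-F_1-F_2$ on the first segment and $\frac12(F_3-F_1)$ on the second. It must be positive somewhere.

Both expressions vanish at bounded points. By (b), the first is positive only at points that are $1$-ascending or $2$-ascending, and there $s_1=s_2$. By (a), the second is positive only at $1$-ascending points, and there $s_1\ge s_2$. Finally $|\bs|\ge\max(f,f^*)>M$ at any ascending point.
\end{proof}

\subsection{The two coordinates are correlated}
The next lemma is the source of the gap in Theorem \ref{thm:upper}.

\begin{lem}\label{lem:third}
Let $I_1,I_2$ be intervals of length $\ell$, and let $\chi_i:I_i\to\{0,1\}$ be measurable with mean $a_i$. Suppose that $\varphi,\varphi^*\le\eps\ell$ on $I_1\times I_2$. Suppose also that, outside a subset of $I_1\times I_2$ of relative measure $\eps$, we have $\chi_i(s_i)=0$ whenever $\bs$ is $i$-blocked. Then
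$$(1-a_1)(1-a_2)\ge\tfrac13-O(\eps),\qquad\text{and so}\qquad a_1+a_2\le2-\tfrac2{\sqrt3}+O(\eps).$$
\end{lem}

\begin{proof}
Outside the exceptional subset we claim that
\begin{equation}\label{eq:pointwise}
(1-\chi_2)F_1^*+(1-\chi_1)F_2^*\le(1-\chi_1)(1-\chi_2)+\tfrac12\big(\chi_1F_2+\chi_2F_1-\chi_1\chi_2\big).
\end{equation}
If $\chi_1=\chi_2=0$, this reads $F_1^*+F_2^*\le1$. If $\chi_1=\chi_2=1$, it reads $F_1+F_2\ge1$, which follows from (b). If $\chi_1=1$ and $\chi_2=0$, it reads $F_1^*\le F_2/2$. In that case the point is not $1$-blocked. By (a), either it is dual and $F_1^*=0$, or it is primal only with $F_3=0$, and then $F_1^*=(1-F_1)/2=F_2/2$. The remaining case is symmetric.

Now average over $I_1\times I_2$. We have $\chi_1F_2=\frac13\chi_1-\chi_1\partial_2\varphi$, and $\chi_1$ does not depend on $s_2$. Integrating first in $s_2$, we see that the mean of $\chi_1F_2$ is $a_1/3+O(\eps)$. The other three terms containing $F$ or $F^*$ are treated in the same way. The remaining terms are products of a function of $s_1$ and a function of $s_2$. Hence
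$$\frac{2-a_1-a_2}3\le(1-a_1)(1-a_2)+\frac{a_1+a_2}6-\frac{a_1a_2}2+O(\eps).$$
This rearranges to the first assertion. The second follows by the inequality of arithmetic and geometric means.
\end{proof}

Let $\ell$ be the largest multiple of $W$ not exceeding $S/50000$. A \emph{window} is a square $[t_1,t_1+\ell]\times[t_2,t_2+\ell]\subset\cC_S$ with $\bt\in\ell\bZ^2$.

\begin{prop}\label{prop:window}
There is an absolute constant $\eps_0>0$ such that the following holds when $\eta$ is small enough. For $\mu$-almost every $\bxi$ with $u(\bxi)\Gamma$ Haar-free, and all large $S$, if $f,f^*\le\eps_0S$ on $\cC_S$, then every window satisfies
$$2h(t_1+\ell,t_2+\ell)-h(t_1,t_2+\ell)-h(t_1+\ell,t_2)\le0.9\,\ell .$$
\end{prop}

\begin{proof}
Take the threshold $M=2C_2W$, and put $K=\{x:\lambda_1(x)\ge2^{-M-2W}\}$, $N=\ell/W$ and $I_i=[t_i+W,t_i+\ell)$. Divide $I_1\times I_2$ into the cells
$$[t_1+(k+1)W,\,t_1+(k+2)W)\times[j,j+1),\qquad0\le k\le N-2,\quad j\in I_2\cap\bZ .$$
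Call the cell $(k,j)$ \emph{blocked} if it contains a $1$-blocked point. To each $j$ associate the row $(t_1+kW,j)_{0\le k<N}$. By Proposition \ref{prop:forecast}, with $\bw=(W,0)$ and $\bc=(0,1)$, all but a proportion $\eta$ of these rows have a correct forecast in their family. Call such rows \emph{good}.

\emph{Step 1: a blocked cell predicts a digit.} Suppose we know a correct forecast for the row $j$, and the rectangle $Q$ of level $(t_1+kW,t_2+\ell)$ containing $\bxi$. Put $\lambda=2^{-t_1-(k+1)W}$. We claim that if $(k,j)$ is blocked, then the dyadic interval of length $\lambda$ containing $\xi_1$ lies in a list of at most $13$ determined by these data.

If the cell contains a bounded point, then $x_{(t_1+kW,j)}(\bxi)\in K$, and the forecast leaves three intervals. If it contains a $1$-ascending point $\bs$, apply Lemma \ref{lem:line} at the level $(t_1+kW,j)$ with $\Delta=2W$. Let $\xi_2^0$ be the lower edge of $Q$. Since $s_2\le t_2+\ell$, one of the two affine functions satisfies
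$$|\xi_1-\phi(\xi_2^0)|\le2\cdot2^{-s_1}\le2\lambda.$$
This leaves five intervals for each function, and the claim follows.

\emph{Step 2: sampling.} Choose $p=\eta^{-1}$ good rows independently at random. Put $\chi_1=0$ on the $k$-th column of cells if $(k,j)$ is blocked for some chosen $j$, and $\chi_1=1$ otherwise. If the blocked cells make up a proportion $v$ of the good rows in a column, they are all missed with probability $(1-v)^p$, and $v(1-v)^p\le\eta$. So for some choice of rows, the $1$-blocked points with $\chi_1=1$ have relative measure at most $2\eta$. Fix such a choice, and let $a_1$ be the mean of $\chi_1$.

Given $Q_{(t_1,t_2+\ell)}(\bxi)$, the rectangle $Q_{(t_1+\ell,t_2+\ell)}(\bxi)$ is determined by:
\begin{itemize}
\item the chosen rows, their forecasts, and the function $\chi_1$;
\item one of $13p$ options for each $k$ with $\chi_1=0$;
\item one of $2^W$ options for each other $k$, including $k=N-1$.
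\end{itemize}
For a given value of $a_1$ this produces a list, independent of $\bxi$, of at most
$$\ell^p\,2^{p\eta N}\,2^N(13p)^N2^{a_1\ell+W}\le2^{(a_1+\eta)\ell}$$
subrectangles of each rectangle of level $(t_1,t_2+\ell)$. Here we used that $W$ is large in terms of $\eta$. There are $O(S)$ choices of the window and of $a_1$, so Lemma \ref{lem:kraft} gives
$$h(t_1+\ell,t_2+\ell)-h(t_1,t_2+\ell)\le a_1\ell+O(\eta S).$$

\emph{Step 3.} By symmetry we obtain $\chi_2$ and $a_2$ with
$$h(t_1+\ell,t_2+\ell)-h(t_1+\ell,t_2)\le a_2\ell+O(\eta S).$$
For large $S$ we have $\varphi,\varphi^*\le\eps_0S$ on the window, and $S\ll\ell$. Lemma \ref{lem:third} gives $a_1+a_2\le2-2/\sqrt3+O(\eps_0+\eta)$. Since $2-2/\sqrt3<0.85$, the proposition follows when $\eps_0$ and $\eta$ are small.
\end{proof}

\section{Hausdorff dimension of Haar-free trajectories}

\subsection{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
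Put $c=\min(0.07,\eps_0/(4C_2))$. We take $\eta$ small in terms of $c$, and then $W$ large in terms of $\eta$. Let $E$ be the Borel set of $\bxi\in[0,1)^2$ that have infinitely many non-resonant scales and for which $u(\bxi)\Gamma$ is Haar-free. By Lemma \ref{lem:nonres} it suffices to show that $\dim_HE\le1-c$.

By Frostman's lemma, it is enough to prove that for every probability measure $\mu$ on $E$, and $\mu$-almost every $\bxi$,
\begin{equation}\label{eq:goal}
h(s,s)\le(1-c)s\quad\text{for arbitrarily large }s.
\end{equation}
Let $\bxi$ be typical for the finitely many applications of Lemma \ref{lem:kraft} made here and in Proposition \ref{prop:window}. Let $S$ be a large non-resonant scale for $\bxi$.

\emph{Case 1: $f,f^*\le\eps_0S$ on $\cC_S$.} Write
$$H(i,j)=h(i\ell,j\ell),\qquad J(i,j)=H(i,j)-H(i,j-1)\ge0.$$
Lemma \ref{lem:kraft} with uniform weights gives $J(j-1,j)\le2\ell$ and $H(100+k,100)\le300\ell$ for $101\le j\le40000$ and $0\le k<100$.

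For these $j$ and $k$, and $i=j+k$, the square of side $\ell$ with upper right corner $(i\ell,j\ell)$ is a window. So by Proposition \ref{prop:window},
\begin{align*}
H(i,j)-H(i-1,j-1)&=\big[H(i,j)-H(i-1,j)+J(i,j)\big]+J(i-1,j)-J(i,j)\\
&\le0.9\,\ell+J(i-1,j)-J(i,j).
\end{align*}
Sum over all $j$ and $k$. The left side telescopes in $j$ for fixed $k$, and the $J$-terms telescope in $k$ for fixed $j$. By the monotonicity of $H$,
$$100\big(H(40000,40000)-300\ell\big)\le40000\,(90\ell+2\ell).$$
Thus $h(s,s)\le0.93s$ for $s=40000\ell$.

\emph{Case 2: $\max(f,f^*)>\eps_0S$ somewhere in $\cC_S$.} Take the threshold $M=\eps_0S$, and put $\Delta=M/C_2$. By Lemma \ref{lem:ascend} and symmetry, we may assume that there is a $1$-ascending point $\bs\in\cC_S$ with $s_1\ge s_2$ and $s_1>M$. Put
$$t_i=\lceil s_i-\Delta\rceil\ge0,\qquad N_1=\lceil t_1/W\rceil,\qquad N_2=\lfloor s_1/W\rfloor .$$
The $N_1$-square containing $\bxi$ lies in $Q_{\bt}(\bxi)$. By Lemma \ref{lem:line}, it determines two affine functions, one of which satisfies $|\phi'|\le1$ and $|\xi_1-\phi(\xi_2)|\le2^{-N_2W}$.

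We build a weight from level $(0,0)$ to level $(N_2W,N_2W)$ as a product of factors, one for each passage from an $n$-square to an $(n+1)$-square. Take a rule $P_1$ for $\xi_1$ and a rule $P_2$ for $\xi_2$ from Proposition \ref{prop:half}.
\begin{itemize}
\item For $n<N_1$, the factor is the product of the values of $P_1$ and $P_2$ on the two strips containing the smaller square.
\item For $N_1\le n<N_2$, the factor is one quarter of the value of $P_2$, provided that $|\phi'|\le1$ and the smaller square contains a point $\bxi'$ with $|\xi_1'-\phi(\xi_2')|\le2^{-(n+1)W}$. Otherwise it is $0$.
\end{itemize}
In the second case at most four squares in each horizontal strip qualify. So the factors inside each $n$-square sum to at most $1$, and we do obtain a weight.

This weight is specified by the two rules, by $\bt$ and $N_2$, and by the choice between the two affine functions. There are at most $2^{3\eta S}$ possibilities. Lemma \ref{lem:kraft} and Proposition \ref{prop:half} give, for $s=N_2W$,
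$$h(s,s)\le\frac{(N_1+N_2)W}2+2(N_2-N_1)+O(\eta S)\le s-\frac\Delta2+O(\eta S).$$
For small $\eta$ this is at most $s-\eps_0S/(4C_2)$, which is at most $(1-c)s$ because $s\le S$.

In both cases $s\to\infty$ with $S$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Lower bound}\label{sec:lower}
We return to general $d\ge3$ and write $n=d-1$. Let $\rho$ attain the maximum in the definition of $\delta=\delta_d$, and put
$$\gamma=1-\rho^{-1}-\rho^{-n}=\delta(\rho-1)>0 .$$
Then $\gamma<\rho-1$ and $\rho^n>2$. Let $Y_j=2^{L\rho^j}$, where $L$ is large in terms of $d$ and $\sN$. Implied constants may now depend on $d$, $\sN$ and $L$.

Put $q_j=\sN$ for $1-n\le j\le0$. For $j\ge1$, let $q_j$ be any multiple of $q_{j-1}q_{j-n}$ in $[Y_j,2Y_j]$, say $q_j=k_jq_{j-1}q_{j-n}$. We have
\begin{equation}\label{eq:sizes}
q_{j-1}q_{j-n}\le4Y_j^{1-\gamma},\qquad k_j\ge Y_j^\gamma/4\ge2,\qquad\prod_{j\ge1}(1-1/k_j)\ge\tfrac12 .
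\end{equation}
Let $i(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. Define
$$\bxi^{(0)}=(1/\sN,\dots,1/\sN),\qquad\bxi^{(j)}=\bxi^{(j-1)}+\mathbf e_{i(j)}/q_j .$$
Let $\cE$ be the set of all limits $\bxi=\lim\bxi^{(j)}$. Note that $q_{j-1}$ is a multiple of $\sN$ and a common denominator of $\bxi^{(j-1)}$, while $q_{j-n}$ is a denominator of its $i(j)$-th coordinate.

\begin{lem}\label{lem:cantor}
We have $\cE\subset\cI_d$ and $\dim_H\cE\ge\delta_d$.
\end{lem}

\begin{proof}
Suppose that $\bxi\in\cE$ and $m\cdot\bxi\in\bZ$, where $m\in\bZ^n$ and $m_i\ne0$. For large $j$ with $i(j)=i$, the integer
$$q_{j-1}\,m\cdot(\bxi-\bxi^{(j-1)})=q_{j-1}\big(m_i/q_j+O(|m|/q_{j+1})\big)$$
is nonzero and tends to $0$. This is absurd, so $\cE\subset\cI_d$.

Choose each $q_j$ uniformly among its allowed values, and let $\mu$ be the law of $\bxi$. Consider a ball of radius $r$, where $Y_{J+1}^{-1}<r\le Y_J^{-1}$. Given the earlier choices, the event that $\bxi$ lies in the ball confines $1/q_j$ to an interval of length $O(r+Y_{j+n}^{-1})$. With $D_j=q_{j-1}q_{j-n}$, there are $\gg Y_j/D_j$ allowed values of $q_j$, and their reciprocals are $\gg D_jY_j^{-2}$ apart. So the conditional probability is
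$$\ll D_j/Y_j+(r+Y_{j+n}^{-1})Y_j\ll\max(Y_j^{-\gamma},rY_j).$$
For $j<J$ the maximum is $Y_j^{-\gamma}$, and $\prod_{1\le j<J}Y_j^{\gamma}\gg Y_J^{\delta}$. The ball therefore has measure at most
$$2^{O(J)}Y_J^{-\delta}\max(Y_J^{-\gamma},rY_J)\le2^{O(J)}r^\delta .$$
Here we used $Y_J^{-\delta-\gamma}=Y_{J+1}^{-\delta}$ and $rY_J\le(rY_J)^\delta$. Since $J=O(\log\log(1/r))$, the mass distribution principle gives $\dim_H\cE\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Let $\Lambda_j=u(\bxi^{(j)})\bZ^d$, and let $V_j(\eps)$ be the Lebesgue measure of the set of $\btau\in\bR^n$ with $\lambda_1(a_{\btau}\Lambda_j)\ge\eps$. We claim that
\begin{equation}\label{eq:double}
V_j(\eps)\le2V_{j-1}(\eps/2).
\end{equation}

Write $i=i(j)$ and $s=q_j$, and let $2\times2$ matrices act on the coordinates $i$ and $d$. The matrix $\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$ preserves $\Lambda_{j-1}$. Indeed, it changes the last coordinate of each lattice vector by a multiple of $q_{j-1}$, and $(0,\dots,0,q_{j-1})\in\Lambda_{j-1}$. Hence
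$$\Lambda_j=\begin{pmatrix}1&1/s\\0&1\end{pmatrix}\Lambda_{j-1}=\begin{pmatrix}1&0\\s&1\end{pmatrix}\begin{pmatrix}0&1/s\\-s&0\end{pmatrix}\Lambda_{j-1}.$$
Let $a=\diag(a_1,\dots,a_d)\in A$. If $a_i\le sa_d$, the first expression gives $\lambda_1(a\Lambda_j)\le2\lambda_1(a\Lambda_{j-1})$. Otherwise the second gives $\lambda_1(a\Lambda_j)\le2\lambda_1(a'\Lambda_{j-1})$, where $a'$ is obtained from $a$ by replacing $(a_i,a_d)$ with $(sa_d,a_i/s)$. The reflection $a\mapsto a'$ preserves the Haar measure of $A$, and \eqref{eq:double} follows.

Since $\Lambda_0\supset\sN\bZ^d$, we have $V_0(\eps)\ll(1+\log(1/\eps))^n$ for $\eps\le1$. So $V_j(\eps)\ll_\eps2^jj^n$.

Given a large $T$, let $j$ be least with $Y_{j+1}\ge2e^{dT}$. Then $\rho^j\ll T$ and $|\bxi-\bxi^{(j)}|\le e^{-dT}$. For $\btau\in[0,T]^n$ it follows that $\lambda_1(a_{\btau}u(\bxi)\bZ^d)\le2\lambda_1(a_{\btau}\Lambda_j)$. Thus the set of $\btau\in[0,T]^n$ with $\lambda_1(a_{\btau}u(\bxi)\bZ^d)\ge\eps$ has measure $O_\eps(2^jj^n)$. This is $o(T^n)$, because $\rho^n>2$. Mahler's compactness criterion completes the proof.
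\end{proof}

\section{Exceptions to the inhomogeneous Littlewood conjecture}

\subsection{Denominators not divisible by $\sN$}
For $\bxi\in\bR^{d-1}$ put
$$\fm(\bxi)=\inf\Big\{|y|\prod_l\|y\xi_l\|:\ y\in\bZ,\ \sN\nmid y\Big\}.$$
The next lemma should be compared with \cite[Lemmas 1 and 3]{Mos26}.

\begin{lem}\label{lem:fold}
Let $q,q',k\in\bN$ satisfy $\sN\mid q$, $q\bxi\in\bZ^{d-1}$ and $q'\xi_i\in\bZ$. Put $s=kqq'$ and $\bxi'=\bxi+\mathbf e_i/s$. Then $\fm(\bxi')\ge(1-1/k)\,\fm(\bxi)$.
\end{lem}

\begin{proof}
We may assume that $\fm(\bxi)>0$. Let $\sN\nmid y$, and let $p$ be an integer nearest to $y\xi_i'$. Put $z=y\xi_i-p$ and $y'=y+sz$, so that $\|y\xi_i'\|=|y'|/s$. Since $q'z\in\bZ$, we have $y'\equiv y\pmod{kq}$.

The product $\Pi=\prod_l\|y\xi_l\|$ depends only on $y$ modulo $q$. Writing $v=\min(|y|,|y'|)$ and $v'=\max(|y|,|y'|)$, we therefore have
$$\min(v,q/2)\,\Pi\ge\fm(\bxi).$$
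In particular $z\ne0$, so $|y-y'|\ge kq$. Since $\|y\xi_i\|\le|z|=|y-y'|/s$,
$$|y|\prod_l\|y\xi_l'\|\ge\frac{vv'}{|y-y'|}\,\Pi .$$
Now $|y-y'|\le v+v'$. If $v\ge q$, the right side is at least $v\Pi/2\ge q\Pi/2\ge\fm(\bxi)$. If $v<q$, then $v'/|y-y'|\ge1-1/k$, and the right side is at least $(1-1/k)\fm(\bxi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
We have $\fm(\bxi^{(0)})\ge\sN^{1-d}$. Lemma \ref{lem:fold} and \eqref{eq:sizes} give $\fm(\bxi^{(j)})\ge\frac12\sN^{1-d}$ for all $j$. For each fixed $y$ this inequality passes to the limit. Together with Lemma \ref{lem:cantor}, this completes the proof of Theorem \ref{thm:lower}.
\end{proof}

\subsection{The space of grids}
Let $d=3$, and let
$$\widehat X=(\SL_3(\bR)\ltimes\bR^3)/(\SL_3(\bZ)\ltimes\bZ^3)$$
be the space of translates of unimodular lattices, called \emph{grids}. Its projection to $X$ is proper. The next lemma is essentially due to Shapira \cite{Sha11}. Since our $q$ tends to $+\infty$ only, we derive it from the following result, which is also the one used in \cite{Kim24}.

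\begin{thm}[{\cite[Theorem 1.3]{EL18}}]\label{thm:EL}
Let $\nu$ be an $A$-invariant ergodic probability measure on $\widehat X$. If its projection to $X$ has positive entropy for some element of $A$, then $\nu$ is homogeneous.
\end{thm}

\begin{lem}\label{lem:nondense}
If $\bxi\in\Xi_3$, then the $A$-orbit of $u(\bxi)\Gamma$ is not dense in $X$.
\end{lem}

\begin{proof}
There are $\theta_1,\theta_2\in\bR$, $q_0\in\bN$ and $\eps>0$ such that
$$(q-q_0)\|q\xi_1-\theta_1\|\,\|q\xi_2-\theta_2\|\ge\eps\qquad\text{for all }q>q_0.$$
So the grid $u(\bxi)\bZ^3-(\theta_1,\theta_2,q_0)$ misses the open $A$-invariant set
$$\Omega=\{x\in\bR^3: x_3>0,\ |x_1x_2x_3|<\eps\}.$$
The grids missing $\Omega$ form a closed $A$-invariant set $\widehat Y$, whose image in $X$ is closed and contains the orbit. It suffices to show that this image is not all of $X$.

Suppose it is. Since $A$ is abelian, the projection is proper and $m_X$ is ergodic, $\widehat Y$ carries an $A$-invariant ergodic measure $\nu$ that projects to $m_X$. By Theorem \ref{thm:EL}, $\nu$ is homogeneous. The Lie algebra of its stabilizer is therefore an $A$-invariant subspace of $\mathfrak{sl}_3\oplus\bR^3$ that projects onto $\mathfrak{sl}_3$. The two summands have no weight in common, so this subspace contains $\mathfrak{sl}_3$. Hence the support of $\nu$ is $G$-invariant. But $G$ can move any nonzero point of a grid into $\Omega$, which is a contradiction.
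\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\bxi\in\Xi_3$, then $u(\bxi)\Gamma$ is Haar-free by Lemma \ref{lem:nondense}. So the upper bound follows from Theorem \ref{thm:upper}.

For the lower bounds, take $\sN=2$ in Theorem \ref{thm:lower} and let $\bxi\in\cE$. The products
$$(2q+1)\prod_{i=1}^{d-1}\|q(2\xi_i)+\xi_i\|,\qquad q\in\bN,$$
are bounded away from $0$. Hence $2\bxi\in\Xi_d\cap\cI_d$, with the shifts $\theta_i=-\xi_i$, and
$$\dim_H(\Xi_d\cap\cI_d)\ge\dim_H\cE\ge\delta_d.\qedhere$$
\end{proof}

\begin{thebibliography}{KKLM17}

\bibitem[BQ12]{BQ12} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. \textbf{187} (2012), 37--59.

\bibitem[Bug14]{Bug14} Y. Bugeaud, \emph{Around the Littlewood conjecture in Diophantine approximation}, Publ. Math. Besan\c con Alg\`ebre Th\'eorie Nr. (2014), no.~1, 5--18.

\bibitem[Che11]{Che11} Y. Cheung, \emph{Hausdorff dimension of the set of singular pairs}, Ann. of Math. \textbf{173} (2011), 127--167.

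\bibitem[CC16]{CC16} Y. Cheung and N. Chevallier, \emph{Hausdorff dimension of singular vectors}, Duke Math. J. \textbf{165} (2016), 2273--2329.

\bibitem[CJ26]{CJ26} S. Chow and O. Jones, \emph{A note on the $p$-adic inhomogeneous Littlewood conjecture}, arXiv:2610.15809.

\bibitem[Dan85]{Dan85} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem[EK12]{EK12} M. Einsiedler and S. Kadyrov, \emph{Entropy and escape of mass for $\SL_3(\bZ)\backslash\SL_3(\bR)$}, Israel J. Math. \textbf{190} (2012), 253--288.

\bibitem[EKL06]{EKL06} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.

\bibitem[EL18]{EL18} M. Einsiedler and E. Lindenstrauss, \emph{Symmetry of entropy in higher rank diagonalizable actions and measure classification}, J. Mod. Dyn. \textbf{13} (2018), 163--185.

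\bibitem[KKLM17]{KKLM17} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem[Kim24]{Kim24} W. Kim, \emph{On divergent on average trajectories for higher rank actions}, arXiv:2403.16559.

\bibitem[MF73]{MF73} M. Mend\`es France, \emph{Sur les fractions continues limit\'ees}, Acta Arith. \textbf{23} (1973), 207--215.

\bibitem[Mos26]{Mos26} N. Moshchevitin, \emph{Disproof of the inhomogeneous version of Littlewood conjecture}, arXiv:2612.15829.

\bibitem[Sha11]{Sha11} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. \textbf{173} (2011), 543--557.

\bibitem[Shi96]{Shi96} P. C. Shields, \emph{The ergodic theory of discrete sample paths}, Grad. Stud. Math. 13, Amer. Math. Soc., 1996.

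\bibitem[Tar79]{Tar79} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in: Nonlinear analysis and mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
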